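# The sharp time regularity in Lions' maximal regularity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how much time regularity of a non-autonomous form guarantees maximal regularity, whether that regularity is measured by generalized variation, by a modulus of continuity, or in a Sobolev or Besov space. For symmetric forms, finite $p$-variation suffices if and only if $p<2$. The critical regularity $W^{1/2,2}$ does not suffice, which answers a problem of Arendt, Dier and Fackler. The thresholds for symmetric forms are already sharp for real scalar equations in one space dimension. We also find the exact threshold for weighted $L^q(L^p)$ maximal regularity of systems whose coefficients are Hölder continuous in space.

## 1. Introduction

Let $V\hookrightarrow H$ be densely embedded separable complex Hilbert spaces. A *form* is a weakly measurable map $\mathcal A:[0,T]\to\mathcal L(V,V')$ that is uniformly bounded and uniformly coercive. By Lions' theorem, for $f\in L^2(0,T;V')$ and $u_0\in H$ the problem
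$$u'+\mathcal A(t)u=f,\qquad u(0)=u_0$$
has a unique solution $u\in L^2(V)\cap H^1(V')\subset C([0,T];H)$. The form has *maximal regularity* if $u'\in L^2(H)$ whenever $f\in L^2(H)$ and $u_0=0$. Lions [L] proved this for symmetric $C^1$ forms and asked how much time regularity is needed.

The main examples are
$$\langle\mathcal A(t)v,\tilde v\rangle=\int a(t,x)\nabla v\cdot\overline{\nabla \tilde v}+v\cdot\overline{\tilde v}\,dx .$$
We speak of an *elliptic system* if $V=H^1(\mathbb R^d;\mathbb C^m)$, $H=L^2$, and $a$ is a bounded complex matrix with $\operatorname{Re}a\xi\cdot\bar\xi\ge\lambda|\xi|^2$ for some $\lambda>0$. We speak of a *scalar diffusion* if $d=m=1$ and $\frac12\le a\le2$. In both cases time regularity refers to $t\mapsto a(t,\cdot)\in L^\infty$ unless another norm is named.

For $0<s<1$ and $1\le p,q\le\infty$, write $\mathcal A\in B^s_{p,q}$ if
$$[\mathcal A]_{s,p,q}:=\Big\|h^{-s}\|\mathcal A(\cdot+h)-\mathcal A\|_{L^p(0,T-h)}\Big\|_{L^q((0,T),dh/h)}<\infty,$$
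and put $W^{s,p}=B^s_{p,p}$. A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$.

### Previous results

Two incomparable kinds of sufficient condition were known.

* **Bounded variation** suffices for symmetric forms (Dier [D]) and for elliptic systems (Fackler [F2]).
* **Slightly more than half a derivative** suffices for all forms. This was proved for $C^{1/2+\varepsilon}$ by Ouhabaz and Spina [OS], for moduli with $\int_0^1\omega(h)h^{-3/2}dh<\infty$ by Haak and Ouhabaz [HO], and for $W^{1/2+\varepsilon,2}$ by Dier and Zacher [DZ].

At order $\frac12$, Auscher and Egert [AE] treat divergence form operators with $D_t^{1/2}a(\cdot,x)\in\mathrm{BMO}$ uniformly in $x$. Achache and Ouhabaz [AO] treat piecewise $W^{1/2,2}$ forms with the uniform Kato square root property. They assume in addition that $\sup_{t\in I}\int_I\|\mathcal A(t)-\mathcal A(s)\|^2|t-s|^{-1}ds$ is arbitrarily small on the intervals $I$ of suitable partitions.

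Maximal regularity can fail for abstract symmetric forms in $C^{1/2}$ [F1] and in $B^{1/2}_{p,q}$ with $q>2$ [ADF]. Counterexamples in divergence form were found in [BMV], and Niebel [N] recently found a real scalar one in $C^{1/2}$.

Arendt, Dier and Fackler [ADF, §10] left open the line $W^{1/p,p}$, $p\le2$. They singled out $W^{1/2,2}$ as the most critical case. Their Problem 10.2 asks whether it suffices for symmetric forms, for forms with the uniform Kato property, or for all forms.

Finally, Bechtel [B] proved weighted $L^q(L^p)$ maximal regularity for systems with $a\in C_t^{\beta+\varepsilon}(C_x^{\alpha+\varepsilon})$ and $2\beta+\alpha=1$. For $p<d/\alpha$ he uses a Sobolev condition in space instead, which we do not consider.

### New results

The first theorem concerns the condition
$$\|\mathcal A(t)-\mathcal A(s)\|\le C\,\omega(\sigma(t)-\sigma(s))\quad(s<t)\quad\text{for some nondecreasing }\sigma:[0,T]\to\mathbb R. \tag{V$_\omega$}$$
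It allows a dense set of jumps. For $\omega(h)=h^{1/p}$ it says that $\mathcal A$ has finite $p$-variation.

**Theorem A.** *Let $\omega$ be a modulus.*

1. *Suppose $\int_0^1\omega(h)h^{-3/2}dh<\infty$. Then every symmetric form and every elliptic system satisfying $(\mathrm V_\omega)$ has maximal regularity. Moreover, $u\in H^1(0,T;H)\cap C([0,T];V)$ for all $u_0\in V$ and $f\in L^2(H)$.*
2. *Suppose the integral diverges. Then there is a scalar diffusion without maximal regularity that satisfies $(\mathrm V_\omega)$. Its coefficient belongs to $C([0,T];L^\infty)$, is smooth for $t<T$, and lies in $B^{1/p}_{p,q}$ for all $1<p<\infty$ and $q>1$.*

Thus finite $p$-variation suffices exactly when $p<2$. For symmetric forms, part 1 contains the $L^2$ maximal regularity theorems of [L, D, OS, HO, DZ]. Part 2 with $p=q=2$ answers all three parts of [ADF, Problem 10.2] in the negative. It also shows that the extra hypothesis in [AO] cannot be dropped.

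**Theorem B.** *Let $0<s<1$ and $1\le p,q\le\infty$. All symmetric forms in $B^s_{p,q}$ have maximal regularity if and only if one of the following holds:*

* *(i) $s>\max(\frac12,\frac1p)$;*
* *(ii) $s=\frac12$, $p>2$ and $q\le2$;*
* *(iii) $s=\frac1p$, $p\le2$ and $q=1$.*

*The same classification holds for elliptic systems and for scalar diffusions. For arbitrary forms, the exact condition is (i) or (ii).*

*In each of these four classes, a modulus of continuity $\omega$ guarantees maximal regularity if and only if $\int_0^1\omega(h)^2h^{-2}dh<\infty$.*

In particular, $W^{s,p}$ suffices exactly when $s>\max(\frac12,\frac1p)$. The sufficiency of (i) was known [DZ], and so was that of (ii) under the uniform Kato property [AO].

**Theorem C.** *Let $0<\alpha<1$ and $1<p,q<\infty$. Let $w$ be a Muckenhoupt $A_q$ weight on $\mathbb R$ and $\omega$ a modulus. Consider elliptic systems with $a(t)\in C^\alpha(\mathbb R^d)$ and*
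$$\|a(t)-a(s)\|_{C^\alpha}\le C\omega(|t-s|).$$
*The weak solutions of $\partial_tu-\operatorname{div}a\nabla u=f$, $u(0)=0$, satisfy $\|\partial_tu\|_{L^q(w;L^p)}\lesssim\|f\|_{L^q(w;L^p)}$ for every such system if and only if*
$$\int_0^1\omega(h)^2h^{\alpha-2}\,dh<\infty. \tag{1.1}$$
*If (1.1) fails, there is a scalar example with $f$ bounded and compactly supported and $\partial_tu\notin L^1_{\rm loc}$.*

Here the $C^\alpha$ norm includes the supremum norm. In particular, the $\varepsilon$ in Bechtel's Hölder condition can be replaced by a logarithm but cannot be removed.

Sections 2 and 3 contain the positive results and Section 4 the counterexamples. Section 5 assembles the proofs of the theorems.

## 2. Forms of finite variation

The energy identity contains the term $\int\langle d\mathcal A\,u,u\rangle$. We treat it as a Young integral [Y], and show at the same time that $u$ has finite $2$-variation in $V$. Condition (2.1) below is modelled on the atomic space $U^2$ of Koch and Tataru; see [HHK].

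**Proposition 1.** *Let $\mathcal P_0,\mathcal P_1,\dots$ be successively finer finite partitions of $[0,T]$ into intervals. Let $\mathcal A_j$ be symmetric forms with common boundedness and coercivity constants, each constant on the intervals of $\mathcal P_j$. Suppose that $\mathcal A_j(t)\to\mathcal A(t)$ in norm for almost every $t$, and that*
$$\sum_{j\ge1}\Big(\sum_{J\in\mathcal P_j}\big\|(\mathcal A_j-\mathcal A_{j-1})|_J\big\|^2\Big)^{1/2}<\infty. \tag{2.1}$$
*Then for $u_0\in V$ and $f\in L^2(H)$ the solution for $\mathcal A$ lies in $H^1(H)\cap C([0,T];V)$. The same holds for elliptic systems if the hypotheses are imposed on the coefficients in $L^\infty$.*

**Proof.** Implicit constants depend only on the common constants and, for systems, on $d$ and $m$. One-point intervals are ignored. Write $\mathcal B[v]=\langle\mathcal Bv,v\rangle$.

*Step 1: an energy.* Let $A$ be the part in $H$ of one of the operators $\mathcal A_j(t)$. We associate with it a symmetric, bounded, coercive operator $\mathcal Q=\mathcal Q_j(t)$ whose part $Q$ in $H$ satisfies
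$$D(Q)=D(A),\qquad\|Qv\|_H\lesssim\|Av\|_H,\qquad\operatorname{Re}(Qv,Av)_H\gtrsim\|Av\|_H^2. \tag{2.2}$$
In the symmetric case take $\mathcal Q_j=\mathcal A_j$.

For systems take $\mathcal Q[v]=\|A^{1/2}v\|_H^2$. By the Kato square root theorem [AHMT], $A^{1/2}$ and $A^{*1/2}$ are isomorphisms $V\to H$ with uniform bounds. Hence $Q=A^{*1/2}A^{1/2}$ has domain $D(A)$. With $z=A^{1/2}v$ we have $\|Qv\|_H\simeq\|z\|_V\simeq\|Av\|_H$ and $\operatorname{Re}(Qv,Av)_H=\operatorname{Re}\mathcal A_j(t)[z]$. This proves (2.2). Moreover, $A^{1/2}\in\mathcal L(V,H)$ depends holomorphically, and hence Lipschitz continuously, on $a\in L^\infty$ [AKM]. This fact is also the basis of [F2].

In both cases, therefore, the $\mathcal Q_j$ satisfy (2.1). Put $\mathcal B_j=\mathcal Q_j-\mathcal Q_{j-1}$, and choose $j_0$ so large that
$$\beta:=\sum_{j>j_0}\Big(\sum_{J\in\mathcal P_j}\big\|\mathcal B_j|_J\big\|^2\Big)^{1/2}\le1$$
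is as small as required in Step 4.

Fix $n>j_0$ and let $u$ be the solution for $\mathcal A_n$. Apply autonomous maximal regularity successively on the intervals of $\mathcal P_n$. By (2.2) the trace space is $V$ on each of them. So $u\in H^1(H)\cap C([0,T];V)$, and on each interval
$$\tfrac{d}{dt}\mathcal Q_n[u]=2\operatorname{Re}(Q_nu,u')_H. \tag{2.3}$$

Let $K=[t_0,t_1]$ be the closure of an interval of $\mathcal P_{j_0}$, and put $M=\max_K\|u\|_V$. For closed intervals $I\subset K$ define
$$E(I)=\int_I\|A_nu\|_H^2+\|f\|_H^2,\qquad W(I)^2=\sup_{s_0<\dots<s_k\text{ in }I}\sum_i\|u(s_{i+1})-u(s_i)\|_V^2 .$$
Define $\beta(I)$ like $\beta$, but sum only over $j\le n$ and over those $J$ that have an endpoint in the interior of $I$. For non-overlapping intervals $I_i\subset K$, each $J$ is counted at most twice. Minkowski's inequality and the definition of $W$ give
$$\sum_i\beta(I_i)^2\le2\beta^2,\qquad\sum_iW(I_i)^2\le W(K)^2. \tag{2.4}$$

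*Step 2: the Young estimate.* Let $t\in I$, and let $r$ be an interior point of $I$ that is not a partition point of $\mathcal P_n$. We claim that
$$\Big|\mathcal Q_n(r)[u(t)]-\mathcal Q_n(r)[u(r)]-2\operatorname{Re}\int_r^t(Q_nu,u')_H\Big|\le4M\beta(I)W(I). \tag{2.5}$$
Suppose $r<t$; the other case is the same. For a step function $\mathcal B$ with value $\mathcal B^i$ on $(s_i,s_{i+1})$, where $r=s_0<\dots<s_k=t$, set
$$\mathcal I(\mathcal B)=\sum_i\big(\mathcal B^i[u(s_{i+1})]-\mathcal B^i[u(s_i)]\big).$$
This is unchanged by refinement, and so is linear in $\mathcal B$. By (2.3), the left side of (2.5) equals
$$\big|\mathcal I(\mathcal Q_n-\mathcal Q_n(r))\big|=\Big|\sum_{j_0<j\le n}\mathcal I(\mathcal B_j-\mathcal B_j(r))\Big|.$$
The $j$-th term vanishes unless $\mathcal P_j$ has a partition point in the interior of $I$. In that case every $J\in\mathcal P_j$ meeting the interior of $I$ has an endpoint there. Now use
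$$|\mathcal B^i[u(s)]-\mathcal B^i[u(s')]|\le2M\|\mathcal B^i\|\,\|u(s)-u(s')\|_V$$
and Cauchy–Schwarz. Each of $|\mathcal I(\mathcal B_j)|$ and $|\mathcal I(\mathcal B_j(r))|$ is at most $2MW(I)$ times the $j$-th summand of $\beta(I)$. This proves (2.5).

*Step 3: the $2$-variation.* Choose $r$ as above with $\|Q_nu(r)\|_H^2\lesssim E(I)/|I|$. For $t\in I$,
$$|\langle\mathcal Q_n(r)u(r),u(t)-u(r)\rangle|\le\|Q_nu(r)\|_H\,|I|^{1/2}\|u'\|_{L^2(I;H)}\lesssim E(I).$$
With $\mathcal Q=\mathcal Q_n(r)$ we have
$$\mathcal Q[u(t)-u(r)]=\mathcal Q[u(t)]-\mathcal Q[u(r)]-2\operatorname{Re}\langle\mathcal Qu(r),u(t)-u(r)\rangle .$$
Therefore (2.5) and the triangle inequality give
$$\sup_{s,t\in I}\|u(t)-u(s)\|_V^2\lesssim E(I)+M\beta(I)W(I).$$
The last term is absent if $I$ has no partition point of $\mathcal P_n$ in its interior. So $W$ is finite on each interval of $\mathcal P_n$, and $W(K)<\infty$. Summing over an arbitrary partition of $K$ and using (2.4) gives $W(K)^2\lesssim E(K)+M\beta W(K)$. Hence
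$$W(K)^2\lesssim E(K)+M^2. \tag{2.6}$$

*Step 4: closing the estimate.* By (2.2) and the equation,
$$2\operatorname{Re}(Q_nu,u')_H\le-c\|A_nu\|_H^2+C\|f\|_H^2.$$
Apply (2.5) with $I=K$ and let $r\downarrow t_0$. This gives
$$M^2+E(K)\lesssim\|u(t_0)\|_V^2+\|f\|^2_{L^2(K;H)}+\beta MW(K).$$
By (2.6), the last term is absorbed if $\beta$ is small. Iterate over the finitely many intervals of $\mathcal P_{j_0}$. The solutions $u_n$ for $\mathcal A_n$ are then bounded in $H^1(H)$, in $C([0,T];V)$ and in $V$-valued $2$-variation, uniformly in $n$.

*Step 5: the limit.* Let $u$ now be the solution for $\mathcal A$. Since $(\mathcal A-\mathcal A_n)u\to0$ in $L^2(V')$, Lions' estimate gives $u_n\to u$ in $C([0,T];H)$. By weak compactness, $u\in H^1(H)$, and $u$ is bounded in $V$ with finite $2$-variation. Finite $2$-variation implies that $u$ has one-sided limits in $V$ everywhere. These equal $u(t)$ by continuity in $H$. ∎

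## 3. Square-summable conditions

Both proofs in this section commute the equation with differences or frequency projections, in the spirit of [DZ, AE, B].

**Proposition 2.** *Every form in $B^{1/2}_{p,2}$ with $2<p\le\infty$ has maximal regularity.*

**Proof.** Let $\mathcal J:V\to V'$ be the Riesz map. Extend $f\in L^2(H)$ by zero to $\mathbb R$, and extend $u$ by zero to $t<0$. Let $v=(\partial_t+\mathcal J)^{-1}f$, which vanishes for $t<0$. The spectral theorem and the inequality $|\tau|^{1/2}\mu^{1/2}\le|i\tau+\mu|$ show that $(\partial_t+\mathcal J)^{-1}$ maps
$$L^2(\mathbb R;H)\to H^1(\mathbb R;H)\cap H^{1/2}(\mathbb R;V)\quad\text{and}\quad H^{1/2}(\mathbb R;V')\to H^1(\mathbb R;H). \tag{3.1}$$

The function $z=u-v$ solves $z'+\mathcal Az=(\mathcal J-\mathcal A)v$. Put $\frac1r=\frac12-\frac1p$. Then $v\in L^r(V)$, and $\mathcal A$ has a continuous representative, by the Besov embeddings [S]. Continuous forms have maximal $L^r$-regularity in $V'$ [PS]. Hence $u\in L^r(0,T;V)$.

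With $\delta_hg=g-g(\cdot-h)$ we have
$$(\delta_hz)'+\mathcal A\delta_hz=(\mathcal J-\mathcal A)\delta_hv-(\delta_h\mathcal A)u(\cdot-h),$$
where the last term is zero for $t<h$. Let $g=(\mathcal J-\mathcal A)u$. Lions' estimate gives
$$\|\delta_hu\|_{L^2(0,T;V)}+\|\delta_hg\|_{L^2(0,T;V')}\lesssim\|\delta_hv\|_{L^2(V)}+\|\delta_h\mathcal A\|_{L^p(h,T)}\|u\|_{L^r(V)}.$$
Square and integrate against $h^{-2}dh$. This shows $g\in H^{1/2}(-\infty,T;V')$, so $g$ extends by reflection to $H^{1/2}(\mathbb R;V')$. Since $z'+\mathcal Jz=g$ on $(-\infty,T)$, (3.1) gives $z'\in L^2(0,T;H)$. ∎

**Proof of sufficiency in Theorem C.** Let $E=L^q(\mathbb R,w;L^p(\mathbb R^d))$. Extend $a$ constantly and $f$ by zero outside $[0,T]$. The coefficient is Hölder continuous in both variables.

We use the following result of Dong and Kim [DK], in the form recorded in [B, §4]. For large $\kappa$ and $f,F\in E$, the equation
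$$\mathcal Hu:=(\partial_t-\operatorname{div}a\nabla+\kappa)u=f+\operatorname{div}F$$
has a unique solution with $u,\nabla u\in E$, and this solution depends boundedly on $f$ and $F$. After multiplication by $e^{-\kappa t}$, it suffices to estimate $\partial_tu$ when $\mathcal Hu=f$.

Let $\mathcal R=(\partial_t-\Delta+\kappa)^{-1}$, and let $M=M_tM_x$ be the iterated Hardy–Littlewood maximal operator. Let $\Pi_j$ and $\Lambda_k$, for $j,k\ge0$, be inhomogeneous Littlewood–Paley projections to $|\tau|\sim4^j$ in time and $|\xi|\sim2^k$ in space. Write $\|g_j\|_*=\|(\sum_j|g_j|^2)^{1/2}\|_E$. We use these classical facts:

* Bounded linear operators on $E$ are bounded for $\|\cdot\|_*$.
* The spatial Littlewood–Paley inequalities hold in $E$.
* $M$ is bounded for $\|\cdot\|_*$, and $\partial_t\mathcal R$ is bounded on $E$. For $q=p$ these are standard weighted estimates, and Rubio de Francia extrapolation gives all $q$.

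On the frequency support of $\Pi_j\Lambda_k$, the symbol of $\mathcal R$ is $O(4^{-\max(j,k)})$. Each $\tau$-derivative gains $4^{-j}$ and each $\xi$-derivative gains $2^{-k}$. The resulting kernel bounds give
$$|\Pi_j\Lambda_k\nabla\mathcal Rg|\lesssim2^{-\max(j,k)}M\Pi_j\Lambda_kg,\qquad|\Pi_j\Lambda_k\partial_t\mathcal R\operatorname{div}g|\lesssim2^{j-|j-k|}M\Pi_j\Lambda_kg. \tag{3.2}$$

Put $B=a-I$, $G=\nabla u$, $G_0=\nabla\mathcal Rf$ and $z=u-\mathcal Rf=\mathcal R\operatorname{div}(BG)$. If $P$ is a multiple of a product of our projections, then $\mathcal HPz=\operatorname{div}(BPG_0+[P,B]G)$. Hence for any sequence of such operators,
$$\|P_jG\|_*+\|P_j(BG)\|_*\lesssim\|P_jG_0\|_*+\|[P_j,B]G\|_*. \tag{3.3}$$

Fix $l\in\mathbb Z$. For $j\ge\max(0,-l)$ put
$$X_j=2^{(1-\alpha)j}\Pi_j,\qquad Y_j=2^{\alpha(j+l)}\Lambda_{j+l},\qquad c_j=2^{(1-\alpha)j}\omega(4^{-j}).$$
Condition (1.1) says that $(c_j)\in\ell^2$. All constants below are independent of $l$. The first bound in (3.2), summed over the free index where necessary, yields
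$$|X_jG_0|\lesssim(1+j)2^{-\alpha j}M^2f,\qquad|Y_jG_0|\lesssim M^2f,\qquad|X_jY_jG_0|\lesssim M^2\Lambda_{j+l}f.$$

Differences of $B$ with time step $h$, with space step $y$, and with both, are $O(\omega(|h|))$, $O(|y|^\alpha)$ and $O(\omega(|h|)|y|^\alpha)$ respectively. By concavity, $\omega(|h|)\le(1+4^j|h|)\omega(4^{-j})$. Writing out the commutator kernels gives
$$|[X_j,B]g|+|[X_j,[Y_j,B]]g|\lesssim c_jMg,\qquad|[Y_j,B]g|\lesssim Mg.$$
Apply (3.3) with $P_j=X_j$ and with $P_j=c_jY_j$ to get $\|X_jG\|_*+\|c_jY_jG\|_*\lesssim\|f\|_E$. Since
$$[X_jY_j,B]=[X_j,[Y_j,B]]+[Y_j,B]X_j+[X_j,B]Y_j,$$
a third application of (3.3) gives $\|X_jY_j(BG)\|_*\lesssim\|f\|_E$.

Finally, $\partial_tz=\sum_l\sum_j\Pi_j\Lambda_{j+l}\partial_t\mathcal R\operatorname{div}(BG)$ in the sense of distributions. The spatial Littlewood–Paley inequality and the second bound in (3.2) give
$$\|\partial_tz\|_E\lesssim\sum_{l\in\mathbb Z}2^{-|l|-\alpha l}\|X_jY_j(BG)\|_*\lesssim\|f\|_E,$$
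because $\alpha<1$. ∎

## 4. Counterexamples

### 4.1 Two preliminaries

We prescribe a function $\Phi(t,x)$ with gradient $G=\Phi_x>0$, and a flux $F>0$. We then define $a=F/G$.

Suppose $|\Phi-x|\le\frac12$ for $|x|\le4$. Fix $\eta\in C_c^\infty(-3,3)$ with $\eta(y)=y$ for $|y|\le2$. Put $u=t\,\eta(\Phi)$ for $|x|\le4$ and $u=0$ elsewhere. Then $u(0)=0$, $u=t\Phi$ for $|x|\le1$, and for $|x|\le 4$
$$u_t-(au_x)_x=\eta(\Phi)+t\eta'(\Phi)(\Phi_t-F_x)-t\eta''(\Phi)FG. \tag{4.1}$$
Since $u$ is bounded with compact support, the zeroth-order term in the form plays no role. Multiplying $u$ by a bump function in further variables and rescaling transfers each example to any open subset of $\mathbb R^d$, with any form domain between $H^1_0$ and $H^1$.

**Lemma 3.** *Let $0<\gamma\le1$ and $r\ge1$, and suppose $\sum_{j\ge0}(2^{\gamma j}\omega(4^{-j}))^r=\infty$. Then there are $0\le e_j\le2^{-\gamma j}$ with*
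$$\sum_j(2^{\gamma j}e_j)^r=\infty,\qquad\sum_je_j\min(1,4^jh)\le C\omega(h)\quad(h>0).$$

**Proof.** Let $c_j=\min(1,2^{\gamma j}\omega(4^{-j}))$, so that $\sum c_j^r=\infty$. Call $j$ *dominant* if $c_i\le2^{\gamma|i-j|/2}c_j$ for all $i$. For each $l$, a maximizer $j$ of $2^{-\gamma|j-l|/2}c_j$ is dominant and satisfies $c_l\le2^{-\gamma|j-l|/2}c_j$. So $\sum c_j^r$ still diverges when restricted to dominant $j$.

Put $e_j=2^{-\gamma j}c_j$ for dominant $j$, and $e_j=0$ otherwise. For dominant $i<j$ we have
$$e_j\le2^{-\gamma(j-i)/2}e_i,\qquad4^ie_i\le2^{-(j-i)/2}4^je_j.$$
Hence $\sum_je_j\min(1,4^jh)$ is bounded by a constant times its largest term. Each term is at most $\omega(4^{-j})\min(1,4^jh)\le\omega(h)$. ∎

### 4.2 Failure of the square condition

**Proposition 4.** *Let $0\le\alpha<1$, where $C^0$ carries the supremum norm, and suppose (1.1) fails. Then there is a scalar diffusion with $a(t)\in C^\alpha$ and $\|a(t)-a(s)\|_{C^\alpha}\lesssim\omega(|t-s|)$, and a bounded compactly supported $f$, such that $u_t\notin L^1_{\rm loc}$.*

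**Proof.** Like Niebel [N], we use lacunary modes with parabolic scaling. Take $e_j$ from Lemma 3 with $\gamma=1-\alpha$ and $r=2$. For small $c>0$ put
$$\psi=c\sum_je_j2^{-(2+\alpha)j}\cos(2^jx+4^jt),\qquad\Phi=x+\psi_x,\quad G=1+\psi_{xx},\quad F=1+\psi_t.$$
The functions $F-1$ and $G-1$ are small in the Banach algebra $C^\alpha$. Their time increments in that norm are $\lesssim\sum e_j\min(1,4^j|t-s|)\lesssim\omega(|t-s|)$. So $a=F/G$ has the stated regularity.

For partial sums of $\psi$ we have $\Phi_t=F_x$. Since $\Phi$, $F$ and $G$ converge uniformly, (4.1) holds in the sense of distributions without its middle term. Its right side is then bounded.

Suppose $u_t\in L^1_{\rm loc}$. Then for almost every $|x|<1$, the function $\psi_x(\cdot,x)$ is differentiable almost everywhere in $(0,T)$. By Fatou's theorem, its differentiated Fourier series
$$-c\sum_j2^{\gamma j}e_j\cos(2^jx+4^jt)$$
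is Abel summable at those points. A lacunary series that is Abel summable on a set of positive measure has square-summable coefficients [Z, Ch. V, §6]. This contradicts Lemma 3. ∎

### 4.3 Proof of Theorem A, part 2

The mechanism here is different. If a fine oscillation in $a$ is switched on slowly, the gradient adapts to it. If it is then switched off quickly, the gradient keeps the oscillation. Such a cycle returns the coefficient to $1$ but increases the Dirichlet energy. We repeat cycles until the energy is unbounded. Between cycles we insert small pulses that turn energy into $\int|u_t|^2$.

We first design the cycles on a torus, whose variables represent separated spatial scales. Let $\mathbb E$ be the mean on $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$. Let $\mathbb E_n$ be the conditional expectation given $y_1,\dots,y_n$.

**Lemma 5.** *Suppose $\int_0^1\omega(h)h^{-3/2}dh=\infty$. For each integer $i\ge3$ there are $N$ and smooth positive functions $F_n,G_n$ on $\mathbb T^N$, $0\le n\le N$, with the following properties.*

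* *(a) $F_0=G_0=1$, and $F_N=G_N=:R$ satisfies $\mathbb ER^2>\frac{17}{16}$.*
* *(b) For $n\ge1$, $F_n$ depends only on $y_1,\dots,y_{n-1}$. Also $\frac12\le F_n/F_{n-1}\le2$ and $\mathbb E_{n-1}(G_n-G_{n-1})=0$.*
* *(c) The functions $b_n=G_n/F_n-1$ satisfy $\|b_n\|_\infty\le2^{1-i}$ and $\|b_n-b_{n'}\|_\infty\le C\omega(4^{-i}|n-n'|/N)$, with $C$ independent of $i$.*

**Proof.** Take $e_j$ from Lemma 3 with $\gamma=r=1$. Let $i'>i$ be large, and put $N=4^{i'-i}$ and $\xi_n=\cos y_n$. For $i\le j<i'$, divide $\{1,\dots,N\}$ into consecutive blocks of length $m_j=4^{i'-j}$. Let $S_{j,n}=m_j^{-1/2}\sum\xi_l$, where $l$ runs over the block containing $n$. Define $b_0=0$ and
$$b_n=\sum_{i\le j<i'}e_j\,|\sin(\pi n/m_j)|\tanh S_{j,n}.$$
Then $b_N=0$ and $\|b_n\|_\infty\le2^{1-i}\le\frac14$. The sine factor vanishes at the end of each block, so
$$\|b_n-b_{n'}\|_\infty\le\pi\sum_je_j\min(1,|n-n'|/m_j)\le C\omega(4^{-i'}|n-n'|).$$
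This is the bound in (c).

Starting with $R_0=F_0=G_0=1$, define
$$F_n=\frac{R_{n-1}}{1+\mathbb E_{n-1}b_n},\qquad G_n=F_n(1+b_n),\qquad R_n=\mathbb E_nG_n.$$
Then $\mathbb E_{n-1}G_n=R_{n-1}=\mathbb E_{n-1}G_{n-1}$, and
$$\frac{F_n}{F_{n-1}}=\frac{1+\mathbb E_{n-1}b_{n-1}}{1+\mathbb E_{n-1}b_n}.$$
This proves (b). It also shows that $(R_n)$ is a positive martingale with mean $1$ and final value $R=F_N=G_N$.

Suppose (a) fails. Then $\|R_n-1\|_2\le\frac14$ for all $n$. For $n\ge1$ we have
$$\mathbb E[R\xi_n]=\mathbb E[G_n\xi_n]=\mathbb E[F_nb_n\xi_n].$$
Write $S_{j,n}=S'+m_j^{-1/2}\xi_n$. Neither $F_n$ nor $S'$ depends on $y_n$. The mean value theorem gives
$$\mathbb E[F_n\xi_n\tanh S_{j,n}]=\mathbb E[F_n\xi_n(\tanh S_{j,n}-\tanh S')]\ge\tfrac12\tanh'(2)\,m_j^{-1/2}\,\mathbb E[F_n1_{|S'|\le1}].$$
Since $\mathbb ES'^2\le\frac12$, the set $\{|S'|\le1\}$ has measure at least $\frac12$. Since $F_n\ge\frac45R_{n-1}$, the last expectation is at least $\frac45(\frac12-\frac14)$.

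Now sum over $j$ and $n$, using $\sum_n|\sin(\pi n/m_j)|\ge N/2$. With an absolute constant $c>0$,
$$\tfrac14\sqrt N\ge\mathbb E\Big[(R-1)\sum_n\xi_n\Big]\ge cN\sum_{i\le j<i'}e_jm_j^{-1/2}=c\sqrt N\,2^{-i}\sum_{i\le j<i'}2^je_j.$$
This is false for large $i'$, because $\sum2^je_j=\infty$. ∎

**Transitions with small critical norm.** Fix an even function $\chi\in C_c^\infty(-1,1)$ that equals $1$ near $0$ and is nonincreasing on $[0,\infty)$. Put $\vartheta_L=L^{-1}\sum_{l=1}^L\chi(2^l\cdot)$. For $1<p<\infty$,
$$h^{-1/p}\|\vartheta_L(\cdot+h)-\vartheta_L\|_{L^p(\mathbb R)}\lesssim L^{-1}\sum_{l=1}^L\min\big((2^lh)^{1-1/p},(2^lh)^{-1/p}\big).$$
The right side is $O_p(1/L)$ in $L^\infty$ and $O_p(1)$ in $L^1(dh/h)$. Hence, on $\mathbb R$,
$$[\vartheta_L]_{1/p,p,q}\le C_pL^{1/q-1}. \tag{4.2}$$
This seminorm is invariant under translations and dilations.

**The construction.** Start from $F=G=1$ and $\Phi=x$, and add corrections in stages $i=3,4,\dots$. Before stage $i$ we will have $F=G=P_i(x)$ for $t$ near $T$, where $P_i$ is smooth, positive and $2\pi$-periodic. We begin with $P_3=1$.

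At stage $i$, write $P=P_i$. Take $N=N_i$ and $F_n,G_n,R$ from Lemma 5, and let $L=(2N)^i$. Fix a nonzero real $\zeta\in C_c^\infty(1,2)$, the same for all stages, with $|\zeta|,|\zeta'|\le1$. For a large integer $K$ put
$$k_n=K^{3^n}\ \ (0\le n\le N),\qquad\mathbf kx=(k_1x,\dots,k_Nx),\qquad\theta_n(t)=\vartheta_L(k_n(T-t)).$$
The *pulse* is
$$\psi_i=i^{-2}K^{-2}\zeta(K^2(T-t))P(x)\cos Kx.$$
The *cycle* is
$$F^i=P\sum_{n=1}^N\theta_n\,(F_n-F_{n-1})(\mathbf kx),\qquad G^i=P\sum_{n=1}^N\theta_n\,(G_n-G_{n-1})(\mathbf kx),\qquad\Phi^i=\int_0^xG^i.$$
Add $\partial_t\psi_i+F^i$ to $F$, add $\partial_x^2\psi_i+G^i$ to $G$, and add $\partial_x\psi_i+\Phi^i$ to $\Phi$.

For large $K$, these corrections are supported where $F=G=P$ held previously. The pulse ends before the cycle starts, and $\theta_n=1$ on the support of $\theta_{n+1}$. Near $T$ we obtain $F=G=P_{i+1}:=P(x)R(\mathbf kx)$.

**Choice of $K$.** In this paragraph, constants may depend on everything except $K$. If $g\in C^\infty(\mathbb T^N)$ and $\mathbb E_{n-1}g=0$, then
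$$\sup_{|x|\le4}\Big|\int_0^xP(z)g(\mathbf kz)\,dz\Big|\le Ck_n^{-2/3}. \tag{4.3}$$
To see this, write $g=\sum_{l\ge n}(\mathbb E_l-\mathbb E_{l-1})g$. The $l$-th term equals $\partial_{y_l}\Gamma_l$ for a smooth periodic function $\Gamma_l(y_1,\dots,y_l)$. Moreover,
$$P(x)(\partial_{y_l}\Gamma_l)(\mathbf kx)=k_l^{-1}\frac d{dx}\big[P(x)\Gamma_l(\mathbf kx)\big]+O(k_{l-1}/k_l).$$
Since $k_{l-1}/k_l=k_l^{-2/3}$, (4.3) follows.

We have $\|\theta_n'\|_2\le Ck_n^{1/2}$ and $\|\theta_n\|_2\le Ck_n^{-1/2}$. Taking norms over $(0,T)\times(-4,4)$, property (b) and (4.3) give
$$\|\partial_t\Phi^i\|_2+\|\partial_xF^i\|_2\le C\sum_n\big(k_n^{1/2-2/3}+k_{n-1}k_n^{-1/2}\big)\le CK^{-1/2}.$$
The corrections to $F$ and $G$ are bounded independently of $K$ and have shrinking supports. The correction to $\Phi$ tends to zero uniformly for $|x|\le4$. As $K\to\infty$, we also have
$$\|P_{i+1}\|^2_{L^2(-1,1)}\to\mathbb ER^2\,\|P\|^2_{L^2(-1,1)},\qquad\int_0^T\!\!\int_{-1}^1|\partial_t\partial_x\psi_i|^2\to\tfrac12i^{-4}\|\zeta'\|_2^2\|P\|^2_{L^2(-1,1)}.$$
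The first limit is (4.3) applied to $P^2$ and $R^2-\mathbb ER^2$. The second follows from $\partial_t\partial_x\psi_i=-i^{-2}\zeta'(K^2(T-t))(P\cos Kx)'$.

We can therefore fix $K=K_i$ so that:

1. the $L^4$ norms of the corrections to $F$ and $G$, the supremum norm of the correction to $\Phi$, and $\|\partial_t\Phi^i\|_2+\|\partial_xF^i\|_2$ are all at most $2^{-i}$;
2. $\|P_{i+1}\|^2_{L^2(-1,1)}\ge\frac{17}{16}\|P_i\|^2_{L^2(-1,1)}$;
3. $\int_0^T\int_{-1}^1|\partial_t\partial_x\psi_i|^2\ge\frac14i^{-4}\|\zeta'\|_2^2\|P_i\|^2_{L^2(-1,1)}$;
4. $|(P\cos Kx)''|\le2K^2P$ and $2K^{-2}\le2^{-i}T$.

**Failure of maximal regularity.** The resulting sums are locally finite for $t<T$. By 1, we have $F,G\in L^4$ and $|\Phi-x|\le\frac12$ for $|x|\le 4$. The pulses cancel in $\Phi_t-F_x$, so this function is in $L^2$. Hence the right side of (4.1) is in $L^2$. We check below that $\frac12\le a\le2$. By uniqueness on each $[0,T']$ with $T'<T$, the function $u=t\eta(\Phi)$ is then the Lions solution.

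On the other hand, $\Phi_t-\sum_i\partial_t\partial_x\psi_i\in L^2$. The pulses have disjoint supports in $t>T/2$. By 2 and 3, the squared norm of $\partial_t\partial_x\psi_i$ over $|x|<1$ is at least $c\,i^{-4}(17/16)^i$. Since $u=t\Phi$ there, $u_t\notin L^2$.

**Regularity of the coefficient.** From now on, constants are independent of $i$. Write
$$\frac1a-1=\frac GF-1=\sum_i(\pi_i+b^i),$$
where $\pi_i$ and $b^i$ are the contributions during the $i$-th pulse and the $i$-th cycle. These pieces have disjoint time supports.

During the pulse, $F/P=1-i^{-2}\zeta'\cos Kx$ and $G/P=1+i^{-2}\zeta\rho(x)$. Here $\zeta$ and $\zeta'$ are evaluated at $K^2(T-t)$, and $|\rho|\le2$ by 4. So $|\pi_i|\le3/(i^2-1)$. With $Z=(\zeta,\zeta')$,
$$\|\pi_i(t)-\pi_i(s)\|_\infty\le Ci^{-2}\big|Z(K^2(T-t))-Z(K^2(T-s))\big|.$$
Thus the total variation of $\pi_i$ is $O(i^{-2})$. By scaling, $[\pi_i]_{1/p,p,q}=O_{p,q}(i^{-2})$.

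For the cycle, let $\Theta_i=\sum_n\theta_n$. This function increases from $0$ to $N_i$. When $\Theta_i(t)=n-1+\theta$ with $0\le\theta\le1$,
$$b^i(t,x)=\Big(b_{n-1}+\frac{\theta F_n}{(1-\theta)F_{n-1}+\theta F_n}(b_n-b_{n-1})\Big)(\mathbf kx).$$
The fraction runs from $0$ to $1$, and by (b) its $\theta$-derivative lies in $[0,2]$. Hence $|b^i|\le2^{1-i}$. Split any increment into at most two partial steps and one run of whole steps. Property (c) and the concavity of $\omega$ then give, for $s<t$,
$$\|b^i(t)-b^i(s)\|_\infty\le C\min\Big\{\omega\Big(\frac{\Theta_i(t)-\Theta_i(s)}{4^iN_i}\Big),\ \Theta_i(t)-\Theta_i(s)\Big\}. \tag{4.4}$$

The amplitude bounds show that $\frac12\le a\le2$, and that $a\in C([0,T];L^\infty)$ with $a(T)=1$. Define the bounded nondecreasing function
$$\sigma(t)=\sum_i\Big(\frac{\Theta_i(t)}{4^iN_i}+\operatorname{Var}_{[0,t]}\pi_i\Big).$$
Each piece satisfies $(\mathrm V_\omega)$ with this $\sigma$ and a uniform constant. For cycles this is (4.4). For pulses it follows from $h\lesssim\omega(h)$ on bounded sets. At most two pieces contribute to any increment, so $a$ satisfies $(\mathrm V_\omega)$.

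Finally, (4.2) and (4.4) give, for $1<p<\infty$ and $q>1$,
$$[a]_{1/p,p,q}\lesssim\sum_i\Big(i^{-2}+N_i(2N_i)^{-i(1-1/q)}\Big)<\infty.$$
This completes the proof of Theorem A, part 2. ∎

### 4.4 Arbitrary forms on the critical line

**Proposition 6.** *There is a form without maximal regularity that is absolutely continuous and belongs to $B^{1/p}_{p,1}$ for all $1<p<\infty$.*

**Proof.** McIntosh's counterexample to the square root property gives an autonomous coercive $\mathcal B$ and a solution $v$ with $v(0)=0$, $v'+\mathcal Bv=f\in L^2(H)$ and $v(T)\notin V$; see [ADF, Example 5.1]. Then $v\notin L^\infty(V)$. Choose $L^2(V)$-Lebesgue points $t_n\in(0,T)$ of $v$ with $\|v(t_n)\|_V\ge2^n$, and put $z_n=v(t_n)/\|v(t_n)\|_V$.

Fix a nonzero $\zeta\in C_c^\infty(0,1)$. Enlarge $H$ by a summand $\ell^2$, and $V$ by $\{y:\sum\mu_n|y_n|^2<\infty\}$, where $\mu_n\ge1$ will be large. Append to the equation for $v$ the equations
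$$y_n'+\mu_ny_n-c\,2^{-n}\mu_n^{1/2}\zeta(\mu_n(t-t_n))(v,z_n)_V=0,\qquad y_n(0)=0.$$
The $n$-th coupling term is $c2^{-n}\zeta(\mu_n(t-t_n))$ times a fixed form of norm one. So the total form is coercive for small $c$, and by scale invariance it has the stated regularity.

The function $Y(s)=\mu_n^{1/2}y_n(t_n+s/\mu_n)$ satisfies $Y(0)=0$ and
$$Y'+Y=c2^{-n}\zeta(s)\,(v(t_n+s/\mu_n),z_n)_V.$$
For large $\mu_n$, the right side has $L^2(0,1)$ norm at least $c\|\zeta\|_2/2$. Hence $\|y_n'\|_{L^2(0,T)}\ge\|Y'\|_{L^2(0,1)}\ge c\|\zeta\|_2/4$ for every $n$, and $y'\notin L^2(\ell^2)$. ∎

## 5. Completion of the proofs

**Theorem A.** Part 2 was proved in §4.3. For part 1, let $\mathcal P_j$ consist of the nonempty intervals $\sigma^{-1}([k2^{-j},(k+1)2^{-j}))$, $k\in\mathbb Z$. There are $O(2^j)$ of them. On each one, let $\mathcal A_j$ equal one of the values that $\mathcal A$ takes there. Then $\|\mathcal A_j-\mathcal A\|\lesssim\omega(2^{-j})$. The sum in (2.1) is therefore at most $C\sum_j2^{j/2}\omega(2^{-j})<\infty$, and Proposition 1 applies.

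**Theorem C.** Sufficiency was proved in §3, and necessity is Proposition 4.

**Theorem B, sufficiency.** In cases (i) and (ii), the Besov embeddings [S] give $B^s_{p,q}\subset B^{1/2}_{\tilde p,2}$ for some $\tilde p>2$. So Proposition 2 applies.

In case (iii), let $\mathcal P_j$ be the dyadic partition with mesh $\ell_j=2^{-j}T$. Let $\mathcal A_j$ be the average of $\mathcal A$ on each of its intervals. Since $p\le2$, Hölder's and Minkowski's inequalities give
$$\Big(\sum_{J\in\mathcal P_j}\big\|(\mathcal A_j-\mathcal A_{j-1})|_J\big\|^2\Big)^{1/2}\le\Big(\sum_{J\in\mathcal P_j}\big\|(\mathcal A_j-\mathcal A_{j-1})|_J\big\|^p\Big)^{1/p}\lesssim\ell_j^{-1-1/p}\int_0^{2\ell_j}\|\mathcal A(\cdot+h)-\mathcal A\|_{L^p(0,T-h)}\,dh.$$
The sum over $j$ is at most $C[\mathcal A]_{1/p,p,1}$. In particular, $\mathcal A_j$ converges uniformly. By Lebesgue's differentiation theorem, the limit is $\mathcal A$ almost everywhere. So Proposition 1 applies.

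**Theorem B, necessity.** If none of (i)–(iii) holds, we are in one of the following cases. Each has a scalar diffusion as a counterexample.

* If $s<\frac12$, or if $s=\frac12$ and $q>2$, use Proposition 4 with $\alpha=0$ and a modulus equal to $(h/\log(1/h))^{1/2}$ near $0$.
* If $s=\frac1p$ and $q>1$, use Theorem A, part 2, with $\omega(h)=h^{1/2}$.
* If $s<\frac1p$, use the same example and the inclusion $B^{1/\tilde p}_{\tilde p,2}\subset B^s_{p,q}$ for $p<\tilde p<1/s$.

For arbitrary forms, Proposition 6 also excludes (iii). The statement about moduli of continuity follows from Proposition 2 with $p=\infty$ and Proposition 4 with $\alpha=0$. ∎
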